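\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\eps{\varepsilon}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\def\II{\mathrm{I\!I}}
\def\mangle{\tilde\measuredangle_\kappa}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Curvature of convex hypersurfaces]{An elementary proof of the optimal lower curvature bound for convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that convex hypersurfaces inherit, in the sense of Alexandrov, any lower bound on the ambient sectional curvature. The hypersurface is smoothed by an explicit formula, and a small conformal change of the ambient metric makes the result convex. Neither Greene--Wu smoothing nor the theory of extremal subsets is needed.
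\end{abstract}

\maketitle

This note gives an elementary proof of a result of Alexander, Kapovitch and Petrunin:

\begin{thm}[\cite{AKP}]\label{thm:main}
If a Riemannian manifold $(M,g)$ has sectional curvature $\ge\kappa$, then the intrinsic metric of every convex hypersurface $F\subset M$ has curvature $\ge\kappa$ in the sense of Alexandrov.
\end{thm}

A \emph{convex hypersurface} is a connected set that coincides, near each of its points, with the boundary of a closed convex set with nonempty interior. A length space has \emph{curvature $\ge\kappa$} if every point has a neighborhood in which all quadruples satisfy
\begin{equation}\label{eq:four}
\mangle(x_1x_0x_2)+\mangle(x_2x_0x_3)+\mangle(x_3x_0x_1)\le 2\pi
\end{equation}
whenever the left side is defined. Here $\mangle$ is the angle at $x_0$ of the triangle with the same side lengths in the model plane of curvature $\kappa$. From comparison geometry we use only the classical theorem of Toponogov and its metric version:

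\begin{thm}[{\cite{BGP}, \cite[8.31]{book}}]\label{thm:top}
In a connected closed Riemannian manifold with sectional curvature $\ge\kappa$, and more generally in a complete length space with curvature $\ge\kappa$, every quadruple satisfies \eqref{eq:four} whenever the left side is defined.
\end{thm}

So if $F$ is complete, Theorem~\ref{thm:main} also gives the comparison in the large.

Buyalo \cite{buyalo} first obtained a local lower bound for $F$, which involved the upper curvature bound of $M$ as well. The proof in \cite{AKP} approximates $F$ by smooth convex hypersurfaces, applies the Gauss formula, and passes to the limit. It rests on three results: a Rauch-type estimate for the distance to $F$, a version of the Greene--Wu approximation theorem \cite{GW}, and Petrunin's theorem on convergence of the intrinsic metrics of extremal subsets \cite[Theorem 1.2]{petrunin}. A recent preprint of Lebedeva \cite{lebedeva} treats the boundary of any finite-dimensional Alexandrov space, by a much longer argument.

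We keep the outline of \cite{AKP} but need none of these three results. The point is that the approximating hypersurfaces need only be \emph{almost} convex, since a conformal factor close to $1$ removes the defect. Such hypersurfaces can be written down directly as level sets, and the gradient flow of the defining functions shows that their metrics converge.

We write $|xy|$ for the distance in $M$, and $\log_qx\in T_qM$ for the initial velocity of the minimizing geodesic $[0,1]\to M$ from $q$ to $x$.

\begin{defn}
A compact convex set $C\subset M$ with nonempty interior is a \emph{small body} if it lies in an open ball $B$ such that $\bar B$ is compact, has diameter $<1$, and $(q,x)\mapsto\log_qx$ is well defined and smooth near $\bar B\times\bar B$.
\end{defn}

\begin{lem}\label{lem:smooth}
Let $C\subset B$ be a small body with boundary $F$. Fix an interior point $o$ of $C$ and set $\mu(x)=\frac12|ox|^2$. There are a constant $c>0$, positive sequences $\eps_k,\delta_k\to0$, and smooth functions $f_k$ on $\bar B$ such that the sets
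\[A_k=\{\,x\in\bar B: |f_k(x)|\le\eps_k\,\}\]
have the following properties:
\begin{enumerate}[(i)]
\item\label{i} $|f_k|<\eps_k$ on $F$, and each neighborhood of $F$ contains $A_k$ for all large $k$;
\item\label{ii} $\<\nabla f_k,\nabla\mu\>\ge c$ and $\Hess f_k\ge-\delta_k g$ on $A_k$ for all large $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a unit vector $\nu$ at $q\in F$ an \emph{outer normal} if $\<\nu,\log_qx\>\le0$ for all $x\in C$. The outer normals form a compact set $N$. For $\nu\in N$ based at $q$, put
\[h_\nu(x)=\<\nu,\log_qx\>-|qx|^4,\qquad x\in\bar B.\]
This expression is smooth jointly in $\nu$ and $x$, so each of its derivatives is bounded uniformly over $N\times\bar B$. By construction,
\begin{equation}\label{eq:peak}
h_\nu(x)\le-|qx|^4\quad\text{for }x\in C.
\end{equation}
The set $\log_qC$ is a neighborhood of $\log_qo=-\nabla\mu(q)$, so $\<\nu,\nabla\mu(q)\>>0$. By compactness, $\<\nu,\nabla\mu(q)\>\ge2c$ for some $c>0$ and all $\nu\in N$. Since $h_\nu(\exp_qtv)=t\<\nu,v\>-t^4|v|^4$ for small $t$, we get
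\begin{equation}\label{eq:base}
\<\nabla h_\nu,\nabla\mu\>\ge2c\quad\text{and}\quad\Hess h_\nu=0\quad\text{at }q.
\end{equation}

Consider the continuous function $h=\max_{\nu\in N}h_\nu$. If $x\in\bar B\setminus C$ and $q\in C$ is a nearest point to $x$, then $\nu=\log_qx/|qx|$ is an outer normal, by convexity and the first variation formula. Hence $h(x)\ge|qx|-|qx|^4>0$. By \eqref{eq:peak}, $h<0$ in the interior of $C$ and $h\le0$ on $F$. By continuity, $h^{-1}(0)=F$.

Choose a dense sequence $\nu_1,\nu_2,\dots$ in $N$, with base points $q_1,q_2,\dots$, write $h_i=h_{\nu_i}$, and set
\[f_k=\frac1k\ln\sum_{i=1}^ke^{kh_i},\qquad \eps_k=\frac1{\sqrt k}+\max_{\bar B}|f_k-h|.\]
The function $f_k$ is within $(\ln k)/k$ of $\max_{i\le k}h_i$, which tends to $h$ uniformly by Dini's theorem. So $\eps_k\to0$. Since $h=0$ on $F$ and $|h|\le2\eps_k$ on $A_k$, property (\ref{i}) follows.

The weights $w_i=e^{k(h_i-f_k)}$, $i\le k$, are positive and add up to $1$. Differentiating and using the Cauchy--Schwarz inequality, we get
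\begin{equation}\label{eq:average}
\begin{aligned}
df_k&=\sum w_i\,dh_i,\\
\Hess f_k&=\sum w_i\Hess h_i+k\Bigl(\sum w_i\,dh_i^2-df_k^2\Bigr)\ge\sum w_i\Hess h_i.
\end{aligned}
\end{equation}
Fix $x\in A_k$; the terms $o(1)$ below tend to $0$ as $k\to\infty$, uniformly in $x$ and $i$. The indices with $h_i(x)\le-2\eps_k$ have total weight at most $ke^{-k\eps_k}\le ke^{-\sqrt k}=o(1)$. Let $i$ be any other index. By (\ref{i}) there is $y\in F$ with $|xy|=o(1)$, and \eqref{eq:peak} gives
\[|q_iy|^4\le-h_i(y)\le 2\eps_k+o(1).\]
Thus $|q_ix|=o(1)$, and by \eqref{eq:base} we have $\<\nabla h_i,\nabla\mu\>\ge2c-o(1)$ and $\Hess h_i=o(1)$ at $x$. Substituting into \eqref{eq:average} gives (\ref{ii}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that
\begin{enumerate}[(a)]
\item $\dim M\ge3$;
\item $F$ is the boundary of a small body $C\subset B$.
\end{enumerate}
(For (a), a curve is locally isometric to an interval. For (b), the statement is local, so fix $p\in F$ and intersect the convex set with a tiny closed ball centered at $p$. This changes neither $F$ nor its intrinsic distances near $p$.)

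Apply Lemma~\ref{lem:smooth}, and take $k$ so large that (\ref{ii}) holds and $A_k\subset B$. Since $|\nabla\mu|<1$, we have $|\nabla f_k|\ge c$ on $A_k$. Hence $F_k=f_k^{-1}(-\eps_k)$ is a smooth closed hypersurface.

First we bound its curvature. Let $u=\delta_k\mu/c$ and $g_k=e^{2u}g$. Passing from $g$ to $g_k$ changes the second fundamental form $\II$ of a hypersurface with unit normal $n$ into $e^u(\II+\<\nabla u,n\>g)$. For $F_k$ and $n=\nabla f_k/|\nabla f_k|$, the new form is therefore the restriction of
\[\frac{e^u}{|\nabla f_k|}\Bigl(\Hess f_k+\frac{\delta_k}{c}\<\nabla\mu,\nabla f_k\>\,g\Bigr),\]
which is nonnegative by (\ref{ii}). As $g_k\to g$ smoothly on $\bar B$, the sectional curvature of $g_k$ there is at least $\kappa_k$, for some $\kappa_k\to\kappa$. By the Gauss formula, $(F_k,g_k)$ has sectional curvature $\ge\kappa_k$.

Next we compare distances, working in the metric $g$. Let $\Phi^t$ be the flow of $-\nabla f_k$. In $A_k$ it decreases $f_k$ at the rate $|\nabla f_k|^2\ge c|\nabla f_k|\ge c^2$. So the trajectory of a point $x$ with $|f_k(x)|<\eps_k$ stays in $A_k$ until it crosses $F_k$, orthogonally, at a time $\tau(x)\le2\eps_k/c^2$. The crossing point $P_k(x)=\Phi^{\tau(x)}(x)$ depends smoothly on $x$, and $|xP_k(x)|\le2\eps_k/c$.

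For $v\in T_xM$, the field $J(t)=d\Phi^t(v)$ satisfies
\[(|J|^2)'=-2\Hess f_k(J,J)\le2\delta_k|J|^2,\qquad 0\le t\le\tau(x).\]
The vector $dP_k(v)=J(\tau(x))-d\tau(v)\nabla f_k$ is tangent to $F_k$, so it is the orthogonal projection of $J(\tau(x))$ to $F_k$. Therefore
\begin{equation}\label{eq:short}
|dP_k(v)|\le e^{2\delta_k\eps_k/c^2}|v|.
\end{equation}

Let $d_F$ and $d_{F_k}$ denote the intrinsic metrics. We claim that
\begin{equation}\label{eq:limit}
d_{F_k}(P_k(x),P_k(y))\to d_F(x,y)\qquad\text{for all }x,y\in F.
\end{equation}
Applying \eqref{eq:short} to paths in $F$ shows that the upper limit is at most $d_F(x,y)$. Conversely, take constant-speed shortest paths in $F_k$ from $P_k(x)$ to $P_k(y)$, along a subsequence realizing the lower limit. By the Arzel\`a--Ascoli theorem they subconverge to a path from $x$ to $y$, which lies in $F$ by (\ref{i}). Length is lower semicontinuous, so the lower limit is at least $d_F(x,y)$. This proves \eqref{eq:limit}. Since $g_k\to g$, it remains true when $F_k$ is measured with $g_k$.

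Finally, let $x_0,\dots,x_3\in F$ be a quadruple for which the angles in \eqref{eq:four} are defined. The points $P_k(x_0),\dots,P_k(x_3)$ lie in one component of $(F_k,g_k)$. For large $k$ their model angles for $\kappa_k$ are defined, and by Theorem~\ref{thm:top} these add up to at most $2\pi$. Model angles depend continuously on the curvature and the side lengths, so \eqref{eq:limit} gives \eqref{eq:four}.
\end{proof}

\begin{rmk}
Each device used above is old. Smoothing convex bodies by sums of exponentials goes back to Minkowski \cite{minkowski}, conformal factors are a standard way to make a boundary more convex, and $P_k$ is a smooth case of Sharafutdinov's retraction \cite{sharafutdinov}. The localization and the use of a squared distance to gain convexity are taken from \cite{AKP}, where it is added to the defining function. That moves the hypersurface, so a quantitative estimate is needed for the Hessian at the new position. Putting it into the metric leaves the hypersurface in place, and the qualitative bound (\ref{ii}) is then enough. Our argument still depends on the Gauss formula; for an approach that does not, see \cite{lebedeva}.
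\end{rmk}

\end{document}
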